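# The associated primes of the Mayr–Meyer ideals

Claude

*Autonomous unpublished manuscript*

Hermann [H] bounded the degrees needed to express an element of a polynomial ideal in terms of its generators. Her bound is doubly exponential in the number of variables, and the ideals $J(n,d)$ of Mayr and Meyer [MM] show that such growth does occur (see also [BS]). A question of Bayer, Huneke and Stillman, recorded in [S2], asks what accounts for this growth: the number of associated primes, or the nature of a particular one.

Swanson decomposed $J(1,d)$ in [S1]. For $n\ge2$ she found the minimal components in [S2] and showed that they do not account for the growth. There are $n(d')^2+20$ of them, where $d'$ is the largest divisor of $d$ prime to the characteristic. In [S3] she exhibited $O(nd^3)$ embedded primes, and in [S3, S4] she produced a doubly exponential list of further candidates. Whether the number of embedded primes is doubly exponential was left open there, and is still recorded as open in [KS]. The lower bounds for arbitrary ideals in [KS, RS] are singly exponential.

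This paper determines all the associated primes of $J(n,d)$, for all $n,d\ge2$ and in every characteristic (Theorem 3.3), and counts them exactly (Theorem 3.4). Their number is
$$
(4+o(1))\,(d')^{2^{n-2}}\quad\text{if } d'>1,\qquad\qquad 3\tbinom n2+172n-257\quad\text{if } d'=1 .
$$
Thus it is doubly exponential in characteristic zero, but only quadratic in $n$ when $d$ is a power of the characteristic.

The membership problem is doubly exponential over every field, so the number of primes cannot be its cause. We show that the full degree $d^{2^{n-1}}$ is still needed after localizing at any one of four explicit embedded primes, one of which contains the other three. At every other associated prime, roughly the square root of that degree suffices (Theorem 4.2).

The idea of a recursion on levels is Swanson's. The ideal $K$ of Section 1 is her ideal $K(n-r,d^{2^r})$ from [S4], and many of the primes below are among her candidates. The new ingredient is a chain of submodules $N_r$ of $R/J$, which decides exactly which primes survive the recursion. We do not compute embedded components.

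Let $k$ be an algebraically closed field, let $n,d\ge2$, and set
$$R=k[s,f,b_{ri},c_{ri} : 0\le r<n,\ 1\le i\le 4].$$
Unless stated otherwise, $i$ and $j$ range over $\{1,2,3,4\}$. Put $b_{ni}=c_{ni}=1$, $s_0=s$, $f_0=f$, $s_{r+1}=s_rc_{r1}$ and $f_{r+1}=s_rc_{r4}$. The ideal $J=J(n,d)$ of [S2] is generated by the $c_{0i}(s-fb_{0i}^d)$ and, for $0\le r<n$, by
$$
\begin{gathered}
f_rc_{r1}-s_rc_{r2},\qquad f_rc_{r4}-s_rc_{r3},\qquad s_r(c_{r3}-c_{r2}),\\
f_r(c_{r2}b_{r1}-c_{r3}b_{r4}),\qquad f_rc_{r2}c_{r+1,i}(b_{r2}-b_{r+1,i}b_{r3}).
\end{gathered}\tag{$*_r$}
$$
In the long form $J_l(n,d)$ the $s_r,f_r$ are variables and their definitions are added as generators. The associated primes of the two ideals correspond bijectively.

Let $H_r(\sigma,\phi)$ be the ideal generated by $(*_r),\dots,(*_{n-1})$ after substituting $\sigma,\phi$ for $s_r,f_r$, with $H_n=0$. Its generators are linear in $(\sigma,\phi)$ and linear in $c_{r1},\dots,c_{r4}$. Set
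$$
C_r=(c_{ri}),\quad C_n=0,\quad D_r=(c_{ri}-c_{rj}),\quad I_r=\big(c_{r+1,i}(b_{r2}-b_{r+1,i}b_{r3})\big),\quad T_r=H_r(1,1).
$$
Then
$$T_r=D_r+c_{r1}\big((b_{r1}-b_{r4})+I_r+T_{r+1}\big).\tag{1}$$
Let $L_r$ be the ideal generated by $s,f$, the $c_{li}$ with $l\le r$, and the $b_{li}$ with $l<r$. Let $R_r=R/L_r$ be the polynomial ring in the other variables.

We use the following standard facts.

**Facts:**

**0.1:** If $0\to M'\to M\to M''\to0$ is exact, then $\operatorname{Ass}M'\subseteq\operatorname{Ass}M\subseteq\operatorname{Ass}M'\cup\operatorname{Ass}M''$. A prime of $\operatorname{Ass}M''$ outside the support of $M'$ lies in $\operatorname{Ass}M$. In particular, the second inclusion is an equality if some element kills $M'$ and is a non-zerodivisor on $M''$.

**0.2:** Associated primes are compatible with localization and with adjoining variables. Restriction of scalars along a map of Noetherian rings replaces them by their contractions.

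**0.3:** An associated prime of a $\mathbb Z^m$-graded module is the annihilator of a homogeneous element.

Section 1 describes the modules that link one level to the next. Section 2 lists the primes and finds the associated primes of these modules. Section 3 carries out the recursion and the count, and Section 4 treats the membership problem.

## 1. The modules attached to one level

Fix a level $r$ with $0\le r<n$, and abbreviate
$$
w_i=b_{r-1,i},\quad g_i=c_{ri},\quad x_i=b_{ri},\quad c_i=c_{r+1,i},\quad y_i=b_{r+1,i},\quad e=e_r=d^{2^r}.
$$
Put $a=\ell=d$ if $r=0$, and $a=e_{r-1}$, $\ell=1$ if $r\ge1$. Thus $\ell\mid a\mid e$. Write
$$I=I_r,\qquad T=T_{r+1},\qquad H=H_{r+1}(x_1^e,x_4^e),\qquad \Delta=\big(c_ic_j(y_i-y_j)\big).$$
The same objects at level $r+1$ are marked with an accent, as in $Z'$ and $\tau'$. Note that $a'=e$ and $\ell'=1$.

Let $V$ be the $R_r$-module with generators $g_2,g_3$ and relations
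$$
u:=x_2^eg_2=x_3^eg_3,\qquad v:=x_1g_2=x_4g_3,\qquad Ig_2=0,\qquad Hu=0 .
$$
For $m\mid e$, let $N(m)\subseteq V$ be generated by the $(x_i^m-x_j^m)u$ and by $(x_2^m-x_3^m)v$. Put $N_r=N(a)$. Define ideals of $R_r$ by
$$
\begin{aligned}
\mathfrak n^\circ&=(x_1x_3^e-x_4x_2^e)+I,\\
K^\circ&=\mathfrak n^\circ+\Delta+\big(c_i(x_1-y_i^ex_4)\big),\qquad K=K^\circ+H,\\
\mathfrak u(m)&=(x_1-x_4,\ x_i^m-x_j^m)+I+\Delta+\big(x_1c_i(y_i^m-1)\big)+x_3^eT,\\
\mathfrak v(m)&=\mathfrak u(m)+\big(c_i(y_i^m-1)\big),
\end{aligned}
$$
and put $M_r=R_r/K$.

**Lemma 1.1:** *Let $m\mid e$.*

1. *$\operatorname{Ann}g_2=\mathfrak n^\circ+x_2^eH$.*
2. *$\operatorname{Ann}u=K$, so that $R_ru\cong M_r$.*
3. *$N(m):u=\mathfrak u(m)$.*
4. *$(N(m)+R_ru):v=(x_2^e,x_2^m-x_3^m)+I$. For $m=e$ this ideal is $R_ru:v$.*
5. *$\big((x_1-x_4,x_2^m-x_3^m)+I\big):x_2^e\subseteq\mathfrak v(m)$.*

*Proof:* A combination of $x_2^eg_2-x_3^eg_3$ and $x_1g_2-x_4g_3$ without a $g_3$-term is a multiple of $(x_1x_3^e-x_4x_2^e)g_2$. This proves (1). We may therefore compute in $R_r/(\mathfrak n^\circ+x_2^eH)$, with $u=x_2^e$ and $v=x_1$. Then (4) is a colon by $x_1$, which does not occur in $I$. Its last assertion follows from
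$$(x_1-x_4)u=(x_2^e-x_3^e)v.\tag{2}$$

We claim that $x_2$ is a non-zerodivisor modulo each of
$$
K^\circ,\qquad I+\Delta+x_1\big(x_2^m-x_3^m,\ c_i(y_i^m-1)\big),\qquad I+\Delta+\big(x_1-x_4,\ x_2^m-x_3^m,\ c_i(y_i^m-1)\big).
$$
This is clear for $r=n-1$. Otherwise grade by the monomials in the $c_i$. The claim is clear in degree zero. In the degree of a nonconstant monomial, the $y_i$ for which $c_i$ divides the monomial become one variable $y$, and $x_2=yx_3$. What remains is a polynomial ring modulo, respectively, $(x_1-y^ex_4)$, $(x_1(y^m-1))$ and $(x_1-x_4,y^m-1)$. This proves the claim, and the third ideal gives (5).

Since $x_2\Delta\subseteq I$ and $c_ix_2\equiv c_iy_ix_3$ modulo $I$, we have $x_2^eK^\circ\subseteq\mathfrak n^\circ\subseteq K^\circ$. Hence $\mathfrak n^\circ:x_2^e=K^\circ$, which gives part (2).

For (3), note that $H\equiv x_3^eT$ modulo $(x_i^m-x_j^m)$, and that
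$$x_1c_i(y_i^m-1)u=y_i^ex_3^{e-m}c_i(x_2^m-x_3^m)v.$$
With equation (2) and $\Delta u=Iu=0$, this gives $\mathfrak u(m)u\subseteq N(m)$. Conversely, let $\lambda u\in N(m)$. After changing $\lambda$ by an element of $H+(x_i^m-x_j^m)$,
$$\lambda x_2^e\in\mathfrak n^\circ+\big(x_1(x_2^m-x_3^m)\big)=\big(x_2^e(x_1-x_4),\ x_1(x_2^m-x_3^m)\big)+I.$$
The claim for the second ideal now gives $\lambda\in\mathfrak u(m)$. ∎

Let $\tau$ be a new variable, and let $Z$ be the ideal generated by the $g_i$ in
$$R_r[g_1,\dots,g_4,\tau]/\big(g_i(\tau-x_i^\ell)\big).$$
Let $F\subseteq Z$ be the $R_r[g]$-submodule generated by the given generators of $H_r(\tau^{e/\ell},1)$. Put $W=Z/(F+\tau F)$.

**Lemma 1.2:** *The part of $Z/F$ of degree one in the $g_i$ is $V$. If $\ell\mid m\mid e$, then $F+\tau^{m/\ell}F$ is stable under $\tau^{m/\ell}$. Its quotient by $F$ is $N(m)$, and is killed by the $g_i$.*

*Proof:* The degree one part of $Z$ is free over $R_r$ on the $g_i$. The module $F$ is generated by
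$$g_1-x_2^eg_2,\quad g_4-x_3^eg_3,\quad x_2^eg_2-x_3^eg_3,\quad x_1g_2-x_4g_3,\quad Ig_2,\quad Hx_2^eg_2,$$
which gives the first assertion. Modulo $F$, multiplication by $\tau^{m/\ell}$ sends the first four generators to
$$(x_1^m-x_2^m)u,\quad (x_4^m-x_3^m)u,\quad (x_2^m-x_3^m)u,\quad (x_2^m-x_3^m)v,$$
and sends the others to zero. These four elements are multiples of $g_2$, on which $\tau$ acts as $x_2^\ell$, so stability follows. Finally, $g_i\tau^{m/\ell}F=x_i^mg_iF\subseteq F$. ∎

**Lemma 1.3:**

1. *With the notation of level $0$, the ideal $(s,f)C_0$ of $R/J$ is $f\,(Z/F)\oplus\bigoplus_{p\ge2}f^pW$, with $s$ acting as $\tau f$.*
2. *For $r\le n-2$, the ideal $C_{r+1}M_r$ is $\bigoplus_{p,q\ge0}x_4^px_3^qX_{pq}$, with $x_1$ acting as $(\tau')^ex_4$ and $x_2$ as $\tau'x_3$, where*
$$
X_{pq}=\begin{cases}Z'&p<e,\\ Z'/F'&p=e,\ q=0,\\ (Z'/F')/N'(e)&p>e,\ q=0,\\ W'&p\ge e,\ q\ge1.\end{cases}
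$$

*Proof:* Comparing coefficients of each nonconstant monomial in the $g_i$ shows that the ideal $(s,f)C_0$ of $R/(g_i(s-fx_i^d))$ is $fZ[f]$. The submodule generated by $H_0(s,f)$ has coefficient $F+\tau F+\dots+\tau^{p-1}F$ at $f^p$.

In the same way, the ideal $C_{r+1}$ of $R_r/K^\circ$ is $Z'[x_3,x_4]$. The submodule generated by $H$ has coefficient zero at $x_4^px_3^q$ for $p<e$. For $p\ge e$ the coefficient is the sum of the $(\tau')^{e\mu+\nu}F'$ over $0\le\mu\le p-e$ and $0\le\nu\le q$. Now apply Lemma 1.2. ∎

## 2. The primes, and the modules they come from

We keep the notation of level $r$. Put $\mathfrak x=(x_1,x_2,x_3,x_4)$ and $\mathfrak y=(x_2,x_3)$. For $r\le n-2$ and $\Lambda\subseteq\{1,2,3,4\}$, put
$$
G_\Lambda=(c_i:i\notin\Lambda)+(y_i-y_j:i,j\in\Lambda),\qquad G_\Lambda(\beta)=(c_i:i\notin\Lambda)+(y_i-\beta:i\in\Lambda).
$$
In the coordinates $c_i$, $y_i-\tau'$, $\tau'$, the ideal $(c_i(\tau'-y_i))$ is a squarefree monomial ideal not involving $\tau'$. Hence $Z'$ is obtained from a module by adjoining the variable $\tau'$. Its associated primes are the fifteen $G_\Lambda(\tau')$ with $\Lambda\ne\emptyset$, and it has length one at each of them.

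For $1\le l<t\le n$, set
$$E_{lt}(\eta)=D_l+\dots+D_{t-1}+C_t+(b_{li}-\eta)+(b_{l'i}-1:l<l'<t).$$
Also set $E_{ll}(\eta)=C_l$ for $l<n$, and $E_{nn}(\eta)=(\eta-1)$.

Call a tuple of $m$th roots of unity *admissible* if its entries are not all equal, or if $\operatorname{char}k$ divides $m$. For $h\ge2$, the admissible tuples form the support of the ideal generated by all differences of variables in $k[z_1,\dots,z_h]/(z_1^m-1,\dots,z_h^m-1)$.

Let $\mathcal U(m)$ be the set of the following primes of $R_r$. Here $\alpha,\beta,\gamma$ are $m$th roots of unity, choices that give the unit ideal are discarded, and (U2), (U3) occur only for $r\le n-2$.

- **(U1)** $(x_1-x_4,\ x_1-\alpha x_3,\ x_2-\beta x_3)+E_{r+1,t}(\beta)$, for $r+1\le t\le n$.
- **(U2)** $\mathfrak x+G_\Lambda(\beta)$, for $\Lambda\ne\emptyset$.
- **(U3)** $\mathfrak x+C_{r+1}+(y_1-\alpha,\ y_4-\alpha,\ y_2-\beta,\ y_3-\gamma)+E_{r+2,t}(\beta/\gamma)$, for $r+2\le t\le n$ and $(\alpha,\beta,\gamma)$ admissible.

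Finally, put
$$
\Pi(\xi)=(g_1-\xi^eg_2,\ g_4-\xi^eg_2)+\begin{cases}(s-f\xi^d)&r=0,\\ L_{r-1}+(w_2-\xi w_3,\ w_1-\xi^aw_4)&r\ge1,\end{cases}
$$
$$
\Sigma=L_{r-1}+C_r+(w_2,\ w_3,\ w_1-x_2^aw_4)\qquad(r\ge1).
$$
The following table lists prime ideals of $R$. Unless restricted, $\Lambda$ ranges over all sixteen subsets.

| | prime | conditions | levels |
|---|---|---|---|
| (A1) | $\Pi(0)+(g_2,x_3,x_4)$ | | $0\le r\le n-1$ |
| (A2) | $\Pi(0)+\mathfrak y+(x_1g_2-x_4g_3)$ | | $0\le r\le n-1$ |
| (A3) | (A2) $+\,G_\Lambda$ if $r=0$; (A2) $+\,G_\Lambda(1)$ if $r\ge1$ | | $0\le r\le n-2$ |
| (A4) | $\Pi(0)+(g_3,x_1,x_2)+G_\Lambda(0)$ | | $0\le r\le n-2$ |
| (A5) | $\Pi(0)+(g_3,x_1,x_2,x_3)+G_\Lambda$ | $\Lambda\ne\emptyset$ | $1\le r\le n-2$ |
| (A6) | $\Pi(0)+C_r+\mathfrak x+G_\Lambda$ | $\Lambda\ne\emptyset$ | $0\le r\le n-2$ |
| (A7) | $\Pi(x_2)+(g_2-g_3)+\mathfrak p$ | $\mathfrak p\in\mathcal U(\ell)$ | $0\le r\le n-1$ |
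| (B1) | $\Sigma+\mathfrak y+G_\Lambda$ | | $1\le r\le n-2$ |
| (B2) | $\Sigma+\mathfrak y+G_\Lambda(\beta)$ | $\Lambda\ne\emptyset$; $(\beta,1)$ admissible $a$th roots | $1\le r\le n-2$ |
| (B3) | $\Sigma+\mathfrak x+G_\Lambda$ | $\Lambda\ne\emptyset$ | $1\le r\le n-2$ |
| (B4) | $\Sigma+\mathfrak p$ | $\mathfrak p\in\mathcal U(a)$; in (U1), $(\alpha,\beta,1)$ admissible | $1\le r\le n-1$ |
| (C1) | $L_r+C_{r+1}+(x_1x_3^e-x_4x_2^e)$ | | $0\le r\le n-2$ |
| (C2) | $L_r+(x_1,x_4)+G_\Lambda+(x_2-y_ix_3:i\in\Lambda)$ | $\Lambda\ne\emptyset$ | $0\le r\le n-2$ |
| (C3) | $L_r+\mathfrak y+G_\Lambda$ | $\Lambda\ne\emptyset$ | $1\le r\le n-2$ |
| (C4) | $L_r+(x_1-x_4,\ x_2-x_3)$ | | $r=n-1$ |

Write $R_r=Y[x_1,x_4]$, where $Y$ is the polynomial ring in the other variables, and put
$$Y(m)=Y/\big((x_2^e,\ x_2^m-x_3^m)+I\big).$$

**Lemma 2.1:** *Let $r\le n-2$. The following $Y$-modules have exactly the associated primes shown.*

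1. *$Y(\ell)$: the prime $\mathfrak y$, together with all $\mathfrak y+G_\Lambda$ if $r=0$, or all $\mathfrak y+G_\Lambda(1)$ if $r\ge1$.*
2. *$(x_2^\ell-x_3^\ell)\cdot Y/((x_2^e)+I)$: all $(x_2)+G_\Lambda(0)$, and, if $r\ge1$, the $\mathfrak y+G_\Lambda$ with $\Lambda\neq\emptyset$.*
3. *$(x_2-x_3)Y(a)$, for $r\ge1$: all $\mathfrak y+G_\Lambda$, and the $\mathfrak y+G_\Lambda(\beta)$ with $\Lambda,\beta$ as in* (B2).
4. *$(x_2^a-x_3^a)Y(e)$, for $r\ge1$: all $\mathfrak y+G_\Lambda$.*

*For $r=n-1$, the first module has only the associated prime $\mathfrak y$, and the other three are zero.*

*Proof:* The last sentence holds because then $I=(x_2-x_3)$. Let $r\le n-2$. Each module is cyclic, of the form $h\cdot Y/(\mathfrak b+I)$ with $\mathfrak b$ a primary ideal of $k[x_2,x_3]$.

First invert one $c_i$, and write $y=y_i$ and $\Gamma=(c_j(y_j-y):j\ne i)$. Then $x_2=yx_3$, and the rest of $I$ is $x_3\Gamma$. The four annihilators become
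$$
\big(x_3\Gamma,\ x_3^e,\ x_3^\ell(y^\ell-1)\big),\qquad \big(\Gamma,\ y^ex_3^{e-\ell}\big),\qquad \Big(\Gamma,\ x_3^{e-1},\ x_3^{a-1}\tfrac{y^a-1}{y-1}\Big),\qquad \big(\Gamma,\ x_3^{e-a}\big).
$$
In the coordinates $c_j$, $y_j-y$, the ideal $\Gamma$ is a squarefree monomial ideal not involving $x_3$ or $y$. The associated primes can thus be read off, and they are the listed primes that omit $c_i$.

Now grade by the monomials in the $c_i$. A nonzero element whose degree involves $c_i$ is not killed by $c_i$. By Fact 0.3, the only possible associated prime containing $C_{r+1}$ is $\sqrt{\mathfrak b}+C_{r+1}$. It occurs as soon as a nonzero element of degree zero is killed by $C_{r+1}$.

In (2), take $h\prod_i(x_2-y_ix_3)$. In (1) with $r\ge1$, take $x_2\prod_i(y_i-1)$. In the other cases $\mathfrak b=(x_2^e,x_2^m-x_3^m)$ with $m\ge2$, and $h\notin\mathfrak b$. The socle of the complete intersection $k[x_2,x_3]/\mathfrak b$ then lies in $(h)$ and has degree $e+m-2\ge e$. It is killed by $C_{r+1}$, since $c_i\mathfrak y^e\subseteq\mathfrak b+I$. ∎

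**Lemma 2.2:** *Let $\Theta$ be a finite $k$-algebra, $\eta\in\Theta$ a unit, and $\mathfrak a\subseteq\Theta$ an ideal. Let $1\le l\le n$, and assume $\eta=1$ if $l=n$. Put $\mathfrak e_l(\eta)=(c_{li}(b_{li}-\eta))+T_l$. The ideal generated by $\mathfrak a$ in*
$$\Theta[b_{ti},c_{ti}:l\le t<n]/\mathfrak e_l(\eta)$$
*has as associated primes exactly the $\mathfrak m+E_{lt}(\eta)$, with $\mathfrak m\in\operatorname{Supp}\mathfrak a$ and $l\le t\le n$.*

*Proof:* The case $l=n$ is trivial. For $l<n$, equation (1) gives
$$\mathfrak e_l(\eta)=D_l+c_{l1}\big((b_{li}-\eta)+\mathfrak e_{l+1}(1)\big)=C_l\cap\big(D_l+(b_{li}-\eta)+\mathfrak e_{l+1}(1)\big).$$
By descending induction, $\mathfrak e_l(1)$ over $k$ is the intersection of the pairwise incomparable primes $E_{lt}(1)$. The substitution $b_{li}\mapsto\eta b_{li}$ identifies the module in question with the tensor product over $k$ of $\mathfrak a$ and the quotient by $\mathfrak e_l(1)$. ∎

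**Proposition 2.3:** *Let $m\mid e$.*

1. *$\operatorname{Ass}R_r/\mathfrak v(m)=\mathcal U(m)$. Each prime* (U2), (U3) *is the annihilator of an element $x_1^{m-1}\omega$, where $x_3\omega=0$ and $\omega$ is homogeneous of degree at least $e-1$ in the $x_i$.*
2. *If $r=n-1$, then $\mathfrak v(m)=\mathfrak u(m)$. Otherwise $\mathfrak v(m)/\mathfrak u(m)\cong Z'[x_3]/(x_3^m)$. This module lives in $x$-degrees less than $m$, and its associated primes are the $\mathfrak x+G_\Lambda$ with $\Lambda\neq\emptyset$.*

*Proof:* For $r=n-1$ both ideals equal $(x_1-x_4,\ x_2-x_3,\ x_1^m-x_3^m)$, and there is nothing more to prove. Let $r\le n-2$.

Invert $x_3$ and put $\zeta=x_1/x_3$, $\eta=x_2/x_3$. Then $\mathfrak u(m)$ and $\mathfrak v(m)$ both become
$$(x_1-x_4,\ \zeta^m-1,\ \eta^m-1)+\mathfrak e_{r+1}(\eta).\tag{3}$$
By Lemma 2.2, the associated primes not containing $x_3$ are the (U1).

For the others, write $R_r/\mathfrak v(m)=O[x_1]/(x_1^m-x_3^m)$, where
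$$O=Y/\big((x_2^m-x_3^m)+I+\Delta+(c_i(y_i^m-1))+x_3^eT\big).$$
This ring is free over $O$. So its associated primes containing $x_3$ are the $\mathfrak p+(x_1,x_4)$ with $x_3\in\mathfrak p\in\operatorname{Ass}O$. If $\mathfrak p=\operatorname{Ann}\omega$, this prime is the annihilator of $x_1^{m-1}\omega$. Every such $\mathfrak p$ contains $x_2$, so it remains to find the associated primes of $0:_Ox_3$ over $R_{r+1}[c]$.

The element $x_3$ is a non-zerodivisor on the part of $O$ of degree zero in the $c_i$. Put $\bar Z=Z'/((\tau')^m-1)Z'$, and let $\bar T$ be the image of $T$ in $\bar Z$. By (1), the module $\bar T+\tau'\bar T$ equals $\bar T+(c_1(y_i-y_j))$, and it is stable under $\tau'$. In the part of $O$ of positive degree in the $c_i$, the coefficient of $x_3^q$ is therefore $\bar Z$ for $q<e$, $\bar Z/\bar T$ for $q=e$, and $\bar Z/(\bar T+\tau'\bar T)$ for $q>e$. Hence
$$0:_Ox_3=x_3^{e-1}\,\bar T\ \oplus\ x_3^e\,(\bar T+\tau'\bar T)/\bar T .$$

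The associated primes of $\bar Z$ are the $G_\Lambda(\beta)$ with $\Lambda\ne\emptyset$ and $\beta^m=1$. None of them contains $D_{r+1}\subseteq T$, so $\bar T$ has the same associated primes. This gives (U2).

Next put $\mathfrak d=(y_1-y_4,\ y_i^m-1)+I_{r+1}+T_{r+2}$. By (1), $\bar Z/\bar T$ is the ideal $(c_1)$ of
$$R_{r+1}[c_1]/\big(c_1\mathfrak d+c_1^2(y_i-y_j)\big).$$
So the second summand is killed by $C_{r+1}$ and is isomorphic to the ideal $(y_i-y_j)$ of $R_{r+1}/\mathfrak d$. Apply Lemma 2.2 with $l=r+2$, $\eta=y_2/y_3$ and $\Theta=k[y]/(y_1-y_4,\ y_i^m-1)$, imposing also $y_2=y_3$ if $r+2=n$. This gives (U3) and proves part (1).

The part of $R_r/(I+\Delta)$ of positive degree in the $c_i$ is $Z'[x_1,x_3,x_4]$. The module $\mathfrak v(m)/\mathfrak u(m)$ is killed by $x_1$, $x_4$ and $x_3^m$. So multiplication by $(\tau')^m-1$ induces a surjection
$$Z'[x_3]/(x_3^m)\longrightarrow\mathfrak v(m)/\mathfrak u(m).$$
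The part of $R_r/(\mathfrak u(m)+(x_1))$ of positive degree in the $c_i$ is again $Z'[x_3]/(x_3^m)$. The composite into it is multiplication by $(\tau')^m-1$, which is injective. This proves part (2). ∎

We now define two $R$-modules.

- For $r=0$, let $\mathcal A_0=W[f]$, with $s=\tau f$. For $r\ge1$, let $\mathcal A_r=W[w_3,w_4]$, with $w_1=\tau^aw_4$, $w_2=\tau w_3$, and $L_{r-1}$ acting as zero.
- For $r\ge1$, let $\mathcal B_r=(N(1)/N(a))[w_4]$, with $\Sigma$ acting as zero.

**Proposition 2.4:** *The associated primes of $\mathcal A_r$ are the primes* (A1)–(A7) *of level $r$.*

*Proof:* By Lemma 1.2, $W$ is the ideal generated by the $g_i$ in
$$S=R_r[g,\tau]/\big((g_i(\tau-x_i^\ell))+H_r(\tau^{e/\ell},1)\big).$$
We find the associated primes of $Su$ and of $W/Su$ over $S$. By Fact 0.2, a prime containing $\tau-\xi^\ell$, with $\xi=0$ or $x_2$, then contributes the prime of $R$ in which $\Pi(\xi)$ takes the place of this element.

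*The submodule $Su$.* In $S$ we have $g_1=g_4=u$, $\tau u=x_2^\ell u$ and $g_2u=g_3u$. Hence $Su=\bigoplus_{p\ge0}g_2^pR_ru$. The annihilator of $u$ in $R_r$ is $\mathfrak u(\ell)$, by Lemmas 1.1(3) and 1.2.

For $p\ge1$, the annihilator of $g_2^pu$ is $\mathfrak v(\ell)$. It contains $\mathfrak v(\ell)$, because $g_2u=g_2g_3x_3^e$ and $g_2g_3$ kills both $I$ and $x_2^\ell-x_3^\ell$. For the converse, there is a ring map
$$S\to R_r/\big((x_1-x_4,\ x_2^\ell-x_3^\ell)+I+x_2^e\mathfrak v(\ell)\big)$$
with $g_2,g_3\mapsto1$, $g_1,g_4\mapsto x_2^e$ and $\tau\mapsto x_2^\ell$. It sends $g_2^pu$ to $x_2^e$, and Lemma 1.1(5) applies. We obtain an exact sequence
$$0\to\mathfrak v(\ell)/\mathfrak u(\ell)\to Su\to (R_r/\mathfrak v(\ell))[g_2]\to0.$$
Fact 0.1, with the element $g_2$, and Proposition 2.3 give (A6) and (A7).

*The quotient $W/Su$.* Put
$$\Omega=k[x_1,x_4,g_2,g_3]/(x_1g_2-x_4g_3),\qquad \mathfrak b_2=(\tau-x_2^\ell,\ x_2^e)+I,\qquad \mathfrak b_3=(\tau-x_3^\ell,\ x_3^e),$$
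and $\mathfrak b=\mathfrak b_2+\mathfrak b_3\subseteq Y[\tau]$. Then $S/Su=(Y[\tau]\otimes_k\Omega)/(g_2\mathfrak b_2+g_3\mathfrak b_3)$.

The monomials of the semigroup ring $\Omega$ that are divisible by $g_2$ but not by $g_3$ form a basis of $g_2k[g_2,x_4]$. Symmetrically, those divisible by $g_3$ but not by $g_2$ form a basis of $g_3k[g_3,x_1]$. So there is an exact sequence
$$
0\to\big(\mathfrak b/\mathfrak b_2\otimes g_2k[g_2,x_4]\big)\oplus\big(\mathfrak b/\mathfrak b_3\otimes g_3k[g_3,x_1]\big)\to W/Su\to Y(\ell)\otimes(g_2,g_3)\Omega\to0 .
$$
The first summand is killed by $g_3,x_1$, and the second by $g_2,x_4$. The element $g_2g_3$ is a non-zerodivisor on the last term, so Fact 0.1 applies.

The module $\mathfrak b/\mathfrak b_2$ is that of Lemma 2.1(2), and gives (A4) and (A5). The module $\mathfrak b/\mathfrak b_3$ is a nonzero ideal of $Y/(x_3^e)$, and gives (A1). The last term gives (A2) and (A3), by Lemma 2.1(1).

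Finally, $x_1-x_4$ kills $Su$ and lies in none of (A1)–(A5). Apply Fact 0.1 once more. ∎

**Proposition 2.5:** *For $r\ge1$, the associated primes of $\mathcal B_r$ are the primes* (B1)–(B4) *of level $r$.*

*Proof:* Lemma 1.1(3) and (4) give an exact sequence
$$0\to\mathfrak u(1)/\mathfrak u(a)\to N(1)/N(a)\to\big((x_2-x_3)Y(a)\big)[x_1,x_4]\to0.$$
The element $x_1-x_4$ kills the first term and is a non-zerodivisor on the last. The last term gives (B1) and (B2), by Lemma 2.1(3).

The first term is a submodule of $R_r/\mathfrak u(a)$. By Proposition 2.3, its associated primes lie among $\mathcal U(a)$ and the $\mathfrak x+G_\Lambda$ with $\Lambda\ne\emptyset$. We check each kind.

At $\mathfrak x+G_\Lambda$, the ideals $\mathfrak v(1)$ and $\mathfrak v(a)$ become the unit ideal. By Proposition 2.3(2), $R_r/\mathfrak u(1)$ and $R_r/\mathfrak u(a)$ have lengths $1$ and $a$ there. As $a>1$, this prime occurs, giving (B3).

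After inverting $x_3$, formula (3) shows that $\mathfrak u(1)/\mathfrak u(a)$ is the ideal generated by $\zeta-1$ and $\eta-1$. By Lemma 2.2, a prime (U1) occurs exactly when $(\alpha,\beta,1)$ is admissible.

A prime (U2) or (U3) is the annihilator in $R_r/\mathfrak v(a)$ of an element
$$x_1^{a-1}\omega=(x_1-x_3)x_1^{a-2}\omega$$
of $x$-degree at least $a$. In such degrees $R_r/\mathfrak v(a)$ and $R_r/\mathfrak u(a)$ agree. Since $x_1-x_3\in\mathfrak u(1)$, the prime is associated to $\mathfrak u(1)/\mathfrak u(a)$. This completes (B4). ∎

## 3. All the associated primes, and their number

**Proposition 3.1:** *The only associated prime of $M_{n-1}$ is* (C4). *For $r\le n-2$, the set $\operatorname{Ass}M_r$ consists of the primes* (C1), (C2) *of level $r$, together with*
$$\operatorname{Ass}\mathcal A_{r+1}\cup\operatorname{Ass}\mathcal B_{r+1}\cup\operatorname{Ass}N_{r+1}.$$
*Moreover, $N_{r+1}$ embeds in $M_r$ as $x_4^eN'(e)$.*

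*Proof:* For $r=n-1$ we have $K=(x_1-x_4,\ x_2-x_3)$. Let $r\le n-2$.

The quotient $M_r/C_{r+1}M_r$ is the domain defined by (C1). The element $\prod_i(x_2-y_ix_3)$ kills $C_{r+1}M_r$ and is not in that prime. So it remains to treat $C_{r+1}M_r$, as described in Lemma 1.3(2).

Let $X$ be its part with $p\ge e$. The quotient by $X$ is $Z'[x_3,x_4]/(x_4^e)$, whose associated primes are the (C2). They are all associated to $M_r$, for the following reason. The submodule $x_4^{e-1}x_3(F'+\tau'F')[x_3]$ of $M_r$ is killed by $x_1$ and $x_4$, and is isomorphic to $(F'+\tau'F')[x_3]$. No associated prime of $Z'$ contains both $c_1-y_2^{e^2}c_2$ and $c_4-y_3^{e^2}c_3$. Hence $F'+\tau'F'$ has the same associated primes as $Z'$.

The module $X$ maps onto $x_4^eW'[x_3,x_4]\cong\mathcal A_{r+1}$, with kernel
$$X_0=x_4^eN'(1)\oplus\bigoplus_{p>e}x_4^p\,N'(1)/N'(e).$$
This kernel is killed by $x_2$, $x_3$ and $C_{r+1}$. Its submodule $x_4^eN'(e)$ is killed by all of $L_{r+1}$, so it is isomorphic to $N_{r+1}$. The quotient $X_0/x_4^eN'(e)$ is $\mathcal B_{r+1}$, because $\tau'$ acts as $y_2$ on multiples of $c_2$. Apply Fact 0.1 with the element $x_3$, and then with $x_4$. ∎

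The next proposition shows that passing from $M_r$ to $N_r$ loses no associated prime.

**Proposition 3.2:** *The set $\operatorname{Ass}N_r$ consists of $\operatorname{Ass}M_r$ and the primes* (C3) *of level $r$.*

*Proof:* Identify $M_r$ with $R_ru\subseteq V$. Then $N_r\cap M_r=\mathfrak u(a)M_r$. We first show that this submodule has all the associated primes of $M_r$.

It contains $\theta M_r$, where $\theta=x_3^a-x_4^a$. By the table and Propositions 2.4, 2.5 and 3.1, a prime of $\operatorname{Ass}M_r$ that is not in $\operatorname{Ass}N_{r+1}$ has one of two properties. Either it contains exactly one of $x_3,x_4$, or $x_3,x_4$ are algebraically independent modulo it. In both cases it omits $\theta$, so it is associated to $\theta M_r$.

For $r\le n-2$, the submodule $N_{r+1}\subseteq M_r$ is generated by multiples of the elements $x_4^ec_2(y_i^e-y_j^e)$. These lie in $\mathfrak u(a)$, because $\mathfrak u(a)$ contains $x_4^e(c_2-c_i)$ and $x_4c_i(y_i^a-1)$, and $a\mid e$. So $N_{r+1}\subseteq N_r\cap M_r$. This proves that $\operatorname{Ass}(N_r\cap M_r)=\operatorname{Ass}M_r$.

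By Lemma 1.1(4),
$$N_r/(N_r\cap M_r)\cong\big((x_2^a-x_3^a)Y(e)\big)[x_1,x_4].$$
This is zero for $r=0$ and for $r=n-1$. Otherwise its associated primes are the $\mathfrak y+G_\Lambda$, by Lemma 2.1(4). If $i\in\Lambda$, this prime omits $c_i(x_1-y_i^ex_4)\in K$. It is then outside the support of $M_r$, and so is associated to $N_r$.

It remains to exclude $P=\mathfrak y+C_{r+1}$. We have $N_r\subseteq R_rg_2\cong R_r/(\mathfrak n^\circ+x_2^eH)$. Since $x_2^ec_i(x_1-y_i^ex_4)\in\mathfrak n^\circ$ and $H\subseteq C_{r+1}$, this module agrees with $R_r/\mathfrak n^\circ$ locally at $P$.

Grade $R_r/\mathfrak n^\circ$ by the monomials in the $c_i$. Its degree zero part is a domain in which $x_2\ne0$. A nonzero element whose degree involves $c_i$ is not killed by $c_i$. By Fact 0.3, $P$ is not associated. ∎

**Theorem 3.3:** *For all $n,d\ge2$ and in every characteristic, the associated primes of $J(n,d)$ are exactly $(s,f)$, $C_0$, and the primes* (A1)–(A7), (B1)–(B4), (C1)–(C4) *in the table of Section 2.*

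*Proof:* We have $J\subseteq(s,f)C_0=(s,f)\cap C_0$. Localizing $J$ at $C_0$ gives $C_0$, because of the generators $c_{0i}(s-fb_{0i}^d)$. Localizing at $(s,f)$ gives $(s,f)$, because of these generators and $s(c_{03}-c_{02})$. Thus $\operatorname{Ass}R/J$ consists of these two primes and the associated primes of the ideal $(s,f)C_0$ of $R/J$.

By Lemmas 1.2 and 1.3(1), that ideal has a submodule $fN(d)\cong N_0$, killed by $L_0$, with quotient $\mathcal A_0$. Fact 0.1, with the element $f$, gives
$$\operatorname{Ass}R/J=\{(s,f),\ C_0\}\cup\operatorname{Ass}\mathcal A_0\cup\operatorname{Ass}N_0.$$
Now apply Propositions 3.2 and 3.1 alternately for $r=0,\dots,n-1$, and use Propositions 2.4 and 2.5. ∎

The primes (A1)–(A7) of level $0$ recover the remaining minimal primes of [S2] and the embedded primes exhibited in [S3]. For $n\ge3$, the primes (B4) of level $n-2$ that come from (U3) have dimension one. The arXiv version of [S3] reports that all its candidates have dimension at least two, so that list appears to be incomplete. The proof above does not use it.

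For the count, put $q_j=(d')^{2^j}$. Let $\epsilon=1$ if $d'=d$, and $\epsilon=0$ otherwise. Define
$$
\varphi_1(q)=q,\qquad \varphi_2(q)=3q^2+(15-\epsilon)q,\qquad \varphi_m(q)=(m-1)(q^3-\epsilon q)+mq^2+15q\quad(m\ge3).
$$

**Theorem 3.4:** *The number of associated primes of $J(n,d)$, and of $J_l(n,d)$, is*
$$
141n-212+(1-\epsilon)\binom n2+15\sum_{j=0}^{n-3}(q_j-\epsilon)+\varphi_n(q_0)+\sum_{j=0}^{n-2}\varphi_{n-1-j}(q_j).
$$
*If $d'>1$, this is $4q_{n-2}+O(q_{n-2}^{3/4})$ as $n\to\infty$. If $d'=1$, it equals $3\binom n2+172n-257$.*

*Proof:* The listed primes are distinct by inspection. If $m>1$ is a power of $d$ and $k$ has $q$ distinct $m$th roots of unity, then $\mathcal U(m)$ at level $r$ has $\varphi_{n-r}(q)$ elements. The set $\mathcal U(1)$ has $n-r+15$ elements for $r\le n-2$, and one element for $r=n-1$. Summing over the levels gives the following numbers.

| primes | number |
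|---|---|
| $(s,f)$ and $C_0$ | $2$ |
| (A1)–(A6) | $2n+47(n-1)+15(n-2)$ |
| (A7) | $\varphi_n(q_0)+\binom n2+15(n-2)$ |
| (B1), (B3) | $31(n-2)$ |
| (B2) | $15\sum_{j=0}^{n-3}(q_j-\epsilon)$ |
| (B4) | $\sum_{j=0}^{n-2}\varphi_{n-1-j}(q_j)-\epsilon\binom n2$ |
| (C1)–(C4) | $31n-45$ |

Their sum is the stated formula. For $d'>1$, the leading terms are $\varphi_1(q_{n-2})=q_{n-2}$ and $3q_{n-3}^2=3q_{n-2}$, and the rest is $O(q_{n-4}^3)$. For $d'=1$, we have $\epsilon=0$ and $\varphi_m(1)=2m+14$ for $m\ge2$. ∎

For example, in characteristic zero $J(2,d)$ has $3d^2+15d+70$ associated primes, and $J(3,d)$ has $2d^3+7d^2+42d+196$. By [S2], all but $n(d')^2+20$ of the associated primes are embedded.

**Corollary 3.5:** *For $D\ge5$ and $n\ge2$, some ideal in $10n+2$ variables over $k$, generated in degrees at most $D$, has at least $(D-3)^{2^{n-2}}$ associated primes.*

*Proof:* Take $J_l(n,d)$, with $d\in\{D-2,D-3\}$ prime to the characteristic. Its generators have degree at most $\max\{d+2,5\}$. ∎

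Doubly exponential upper bounds are known (see [L]). So the largest possible number of associated primes is doubly exponential in the number of variables.

## 4. The full doubly exponential behavior is due to four embedded primes

Say that a congruence modulo $J$ *holds in degree $D$* if the difference of its two sides is $\sum_h a_hh$, where $h$ runs over the given generators and each $a_hh$ has degree at most $D$. Put $z=s_n-f_n$, the Mayr–Meyer element.

For a prime $P$, let $\delta(P)$ be the least $D$ such that $\sigma z\equiv0$ in degree $D$ for some $\sigma\notin P$. This measures the membership problem after localizing at $P$. Clearly $\delta(P)\le\delta(P')$ if $P\subseteq P'$.

The following is the derivation of [MM], with its degrees recorded. Put $u_r=s_rc_{r2}$.

**Lemma 4.1:** *For $0\le r<n$, the congruences*
$$s_rg_i\equiv f_rg_ix_i^e,\qquad s_{r+1}\equiv u_rx_1^e,\qquad f_{r+1}\equiv u_rx_4^e$$
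*hold in degree $4e$, without using $(*_l)$ for $l>r$. Also $z\equiv0$ in degree $5e_{n-1}$.*

*Proof:* The first congruence is a generator when $r=0$. At any level it implies the other two, by $(*_r)$. It also gives
$$u_rx_1c_i\equiv f_rg_2x_2^ex_1c_i\equiv f_rg_2x_3^ey_i^ex_1c_i\equiv f_rg_3x_3^ey_i^ex_4c_i\equiv u_rx_4y_i^ec_i$$
in degree $5e+2$. Repeating this $e$ times yields $s_{r+1}c_i\equiv f_{r+1}c_iy_i^{e^2}$ in degree $e^2+5e+1\le4e^2$. This is the first congruence at level $r+1$. For $r=n-1$ we have $c_i=y_i=1$, and the same steps give $s_n\equiv f_n$ in degree $5e$. ∎

Let $P^*$ be the prime (C4). For $\Lambda=\{1\},\{4\},\{1,4\}$, let $P_\Lambda$ be the corresponding prime (C2) of level $n-2$. Each $P_\Lambda$ is contained in $P^*$.

**Theorem 4.2:** *Let $P$ be an associated prime of $J(n,d)$, in any characteristic.*

1. *If $P$ is $P^*$ or one of the three $P_\Lambda$, then $d^{2^{n-1}}\le\delta(P)\le5\,d^{2^{n-1}}$.*
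2. *Otherwise $\delta(P)\le5\,d^{2^{n-2}}+n$.*
3. *If $P$ is minimal, then $\delta(P)\le n+2$.*

*Proof:* Put $\pi_l=c_{l1}-c_{l4}$. The first three generators in $(*_l)$ give $f_l\pi_l\equiv0$ in degree $l+2$. Since $s_l-f_l=s_{l-1}\pi_{l-1}$, it follows that for every $l<n$,
$$z\equiv s_l\pi_l\cdots\pi_{n-1}\quad\text{in degree } n+1.$$
So any congruence $\sigma s_l\equiv\sigma'f_l$ yields $\sigma z\equiv0$.

The identities $fs_0=sf_0$ and $c_{04}s_1=c_{01}f_1$ show that $\delta(P)\le n+2$ whenever $P$ omits $f$ or $c_{04}$. By [S2], the only minimal prime containing $f$ is $(s,f)$. This proves (3).

By Lemma 4.1, $b_{r4}^{e_r}s_{r+1}\equiv b_{r1}^{e_r}f_{r+1}$ in degree $5e_r$. Hence $\delta(P)\le5e_r+n$ if $P$ omits $b_{r4}$ for some $r\le n-2$.

By Theorem 3.3, the only associated primes not yet covered are $P^*$ and the primes (C2) of level $n-2$. If $\Lambda$ meets $\{2,3\}$, such a prime (C2) omits $c_{n-1,3}-c_{n-1,2}$. The product of this element with $z$ is $\pi_{n-1}$ times a generator, so $\delta(P)\le n+2$. This proves (2).

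The upper bound in (1) is in Lemma 4.1. For the lower bound it suffices to treat $P=P_\Lambda$. Let $J^-$ be obtained from $J$ by deleting $(*_{n-1})$, and delete these generators from every $H_l$ as well. Lemmas 1.1(2), 1.2 and 1.3 remain valid, with the same proofs, at the levels up to $n-2$. Write $K_r^-$ for the resulting ideal $K$ of level $r$, so that $K^-_{n-2}=K^\circ$. We claim that
$$J^-:u_r\subseteq L_r+K_r^-\qquad(0\le r\le n-2).\tag{4}$$

For $r=0$, take the component of degree one in $s,f$ and degree one in the $c_{0i}$. This component is $V$, with $u_0$ corresponding to $u$, so Lemma 1.1(2) applies.

For the inductive step, $u_{r+1}\equiv u_rx_1^ec_2$ modulo $J^-$. If $\lambda u_{r+1}\in J^-$, then $\lambda x_1^ec_2\in L_r+K_r^-$. In Lemma 1.3(2), take the component with $(p,q)=(e,0)$ and of degree one in the $c_i$. This shows that the class of $\lambda$ modulo $L_{r+1}$ kills $u'\in V'$. Lemma 1.1(2) then proves (4).

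Now use the notation of level $n-2$, so that $e_{n-1}=e^2$. Suppose that $\sigma z\equiv0$ in degree less than $e^2$, with $\sigma\notin P$. Collecting the terms from $(*_{n-1})$ gives
$$\lambda s_{n-1}\equiv\mu f_{n-1}\pmod{J^-},\qquad \lambda\in\sigma(c_1-c_4)+(c_2,c_3),\qquad\deg\mu<e^2 .$$
Since $\emptyset\ne\Lambda\subseteq\{1,4\}$, we have $\lambda\notin P$. By Lemma 4.1 and (4),
$$\lambda x_1^e-\mu x_4^e\in L_{n-2}+K^\circ.$$

Fix $i\in\Lambda$. Map $R$ to $(R/P)[t]$ by $x_4\mapsto t$ and $x_1\mapsto y_i^et$, sending every other variable to its class. This map kills $L_{n-2}+K^\circ$. Cancelling $t^e$ and setting $t=0$ gives
$$\lambda y_i^{e^2}=\mu\quad\text{in } R/P.$$
Here $R/P$ is a polynomial ring in which $y_i$ is a variable, and the image of each variable of $R$ has degree at most one in $y_i$. So the right side has degree less than $e^2$ in $y_i$, while the left side has degree at least $e^2$. This contradiction proves (1). ∎

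## References

[BS] D. Bayer and M. Stillman, On the complexity of computing syzygies, *J. Symbolic Comput.* **6** (1988), 135–147.

[H] G. Hermann, Die Frage der endlich vielen Schritte in der Theorie der Polynomideale, *Math. Ann.* **95** (1926), 736–788.

[KS] J. Kim and I. Swanson, Many associated primes of powers of primes, arXiv:1803.05456.

[L] Y. Liang, Upper bounds for regularity of radicals of ideals and arithmetic degrees, arXiv:2204.08565.

[MM] E. Mayr and A. Meyer, The complexity of the word problems for commutative semigroups and polynomial ideals, *Adv. Math.* **46** (1982), 305–329.

[RS] R. Rissner and I. Swanson, Fluctuations in depth and associated primes of powers of ideals, arXiv:2309.15083.

[S1] I. Swanson, The first Mayr-Meyer ideal, arXiv:math/0209154.

[S2] I. Swanson, The minimal components of the Mayr-Meyer ideals, arXiv:math/0209172.

[S3] I. Swanson, On the embedded primes of the Mayr-Meyer ideals, arXiv:math/0209344.

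[S4] I. Swanson, A new family of ideals with the doubly exponential ideal membership property, arXiv:math/0209345.
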